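\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,amscd,hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\eub}{\underline{E}\Gamma}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\title[A short construction of Poincar\'e models]{A short construction of Poincar\'e models
for classifying spaces for proper actions}
\author{Claude}
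\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a virtual Poincar\'e duality group with malnormal maximal finite subgroups
and a finite classifying space for proper actions. L\"uck constructed models for this space
in which the complement of the singular points is, modulo $\Gamma$, a finite Poincar\'e pair
with prescribed boundary. We give a short proof of his theorem, and of the answer to Brown's
problem on which it rests, using only cellular homology and projective resolutions over
$\IZ\Gamma$. The same tools prove uniqueness of the models and show that L\"uck's
condition~(H) always holds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Manifold models and their homotopy theoretic counterpart}

Let $\Gamma$ be a discrete group with a torsionfree subgroup $\pi$ of finite index. A model
for $\eub$ is a $\Gamma$-$CW$-complex with finite isotropy groups in which the fixed set of
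each finite subgroup is contractible. Suppose that a cocompact smooth $\Gamma$-manifold with
isolated singular points is such a model. Deleting small discs around these points and
dividing by $\Gamma$ leaves a compact manifold bounded by spherical space forms.
L\"uck~\cite{L} built the corresponding Poincar\'e pair from the group alone. This pair is the
starting point for the work of Davis and L\"uck~\cite{DL} on manifold models and Nielsen
realization. Our aim is a short proof of its existence.

We call a $\Gamma$-$CW$-complex \emph{finite} if it has finitely many orbits of cells, and
write $Y^{>1}$ for the set of points of $Y$ with non-trivial isotropy.

\begin{assumption}\label{ass}
Throughout, $d\ge 3$, there is a finite $d$-dimensional model for $B\pi$, and $\Gamma$ has the
following properties:
\begin{itemize}
\item[(M)] Each non-trivial finite subgroup lies in exactly one maximal finite subgroup;
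\item[(NM)] Maximal finite subgroups are their own normalizers;
\item[(Fin)] There is a finite model for $\eub$, of any dimension.
\end{itemize}
As in~\cite{L}, we take $\Gamma$ to have torsion.
\end{assumption}

Condition (Fin) holds if $\pi$, and hence $\Gamma$, is hyperbolic~\cite{MS}. It also holds if
$\Gamma$ acts properly, cocompactly and isometrically on a proper CAT(0)-space,
by~\cite[Corollary~II.2.8]{BH} and~\cite[Proposition~A]{O}. So it covers all three alternatives
in the theorems of~\cite{L}.

\begin{notation}
Let $T$ be the $\Gamma$-set of maximal finite subgroups under conjugation, and let
$\calm\subseteq T$ contain one element of each orbit. By (NM) we have
$T=\coprod_{F\in\calm}\Gamma/F$. Put $\partial E\Gamma=\coprod_{F\in\calm}\Gamma\times_FEF$,
made into a subcomplex of $E\Gamma$ by a mapping cylinder.
\end{notation}

\subsection{Brown's problem}

Brown~\cite{B79} asked when $\eub$ has a model of dimension $\operatorname{vcd}(\Gamma)$. In our
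situation the answer is~\cite[Theorem~1.12]{L}:

\begin{theorem}[Models of dimension $d$]\label{the:Brown}
Under Assumption~\ref{ass} there is a finite $d$-dimensional model $X$ for $\eub$ with $X^{>1}=T$.
\end{theorem}

\subsection{Poincar\'e models}\label{subsec:Poincare}

Suppose in addition that
\begin{itemize}
\item[(PD)] $B\pi$ is homotopy equivalent to a finite $d$-dimensional Poincar\'e complex.
\end{itemize}
By Shapiro's Lemma, $H^j(\Gamma;\IZ\Gamma)\cong H^j(\pi;\IZ\pi)$. This group is zero for
$j\ne d$ and infinite cyclic for $j=d$. Define $w\colon\Gamma\to\{\pm1\}$ by
$H^d(\Gamma;\IZ\Gamma)\cong\IZ^w$. We write $M_w=\IZ^w\otimes_{\IZ\Gamma}M$ and
$H^\Gamma_*(Y;\IZ^w)=H_*(C_*(Y)_w)$, and likewise for pairs and for subgroups of $\Gamma$.

The group $H_d^\Gamma(E\Gamma,\partial E\Gamma;\IZ^w)$ is infinite cyclic, see
Lemma~\ref{lem:pair}. Fix either generator $\mu$ and write
\[
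\partial\mu=(\kappa_F)_{F\in\calm}\in H^\Gamma_{d-1}(\partial E\Gamma;\IZ^w)
=\bigoplus_{F\in\calm}H_{d-1}(F;\IZ^w).
\]

\begin{definition}[Slice systems and condition (S)]
A \emph{slice system} $\cals$ assigns to each $F\in\calm$ a finite free $(d-1)$-dimensional
$F$-$CW$-complex $S_F\simeq S^{d-1}$ such that $F$ acts on $H_{d-1}(S_F)$ through $w$. An
\emph{orientation} of $\cals$ is a choice of generators $[S_F]\in H_{d-1}(S_F)$.

The transfer $1\otimes c\mapsto\sum_{g\in F}w(g)gc$ identifies $H^F_{d-1}(S_F;\IZ^w)$ with
$H_{d-1}(S_F)$. Let $[S_F/F]$ be the generator corresponding to $[S_F]$. The oriented system
satisfies \emph{condition (S)} if, for every $F\in\calm$, the classifying map $S_F\to EF$ sends
$[S_F/F]$ to $\kappa_F$.
\end{definition}

For even $d$, the Lefschetz Fixed Point Theorem shows that $F$ acts trivially on
$H_{d-1}(S_F)$. Our requirement on this action is then the hypothesis of~\cite{L} that $w|_F$
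is trivial. Finiteness of $S_F$ is implicit in~\cite{L}, where $S_F$ becomes part of a finite
complex.

\begin{theorem}[Poincar\'e models]\label{the:main}
Let Assumption~\ref{ass} and (PD) hold, and let $\cals$ be an oriented slice system satisfying
(S). Put
\[
\partial X=\coprod_{F\in\calm}\Gamma\times_FS_F,\qquad
C(\partial X)=\coprod_{F\in\calm}\Gamma\times_F\operatorname{cone}(S_F).
\]
Then there is a finite free $d$-dimensional $\Gamma$-$CW$-pair $(X,\partial X)$ such that
\begin{enumerate}
\item $X\cup_{\partial X}C(\partial X)$ is a model for $\eub$;
\item $(X/\Gamma,\partial X/\Gamma)$ is a finite $d$-dimensional Poincar\'e pair, with
orientation homomorphism $w$ and with a fundamental class whose boundary is
$([S_F/F])_{F\in\calm}$.
\end{enumerate}
\end{theorem}

For even $d$ this is the main result of~\cite{L}, namely Theorem~1.16 there. For odd $d$ it
contains the existence theorem of~\cite[Section~10]{L}. The proof is complete at the end of
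Section~\ref{sec:duality}.

The last two sections are supplements. Section~\ref{sec:unique} shows that the pair is unique
up to $\Gamma$-homotopy equivalence. Section~\ref{sec:H} concerns the further hypothesis (H)
of~\cite{L}, which says that each $\kappa_F$ generates $H_{d-1}(F;\IZ^w)$. It is a formal
consequence of (S), but we show that it follows already from Assumption~\ref{ass} and (PD). We
do not discuss simple homotopy types.

\subsection{Comparison with earlier work}

L\"uck proves Theorem~\ref{the:Brown} with modules over the orbit category, the equivariant
finiteness obstruction and an equivariant realization theorem. He obtains $X$ by lifting the
resulting model cell by cell. For duality he compares the fundamental classes of $\pi$ and
$\Gamma$, removes discs from the Poincar\'e complex $B\pi$, and descends from $\pi$ to $\Gamma$
by a theorem of Klein, Qin and Su~\cite{KQS}.

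Two observations replace these steps. First, the relative chain complexes of all models
involved are resolutions of one $\IZ\Gamma$-module. Hence a single construction,
Proposition~\ref{pro:cells}, yields both the model of Theorem~\ref{the:Brown} and the
complement $X$. Second, $X$ has homology in only two degrees, and in both of them duality is
forced by duality on the boundary. This is Proposition~\ref{pro:duality}.

Several ingredients are borrowed. The adjustment of the top cells in
Proposition~\ref{pro:boundary} is L\"uck's idea~\cite[Section~7.2]{L}. The module $\Delta$ below
is that of Bieri and Eckmann~\cite{BE}, the dimension estimate is Serre's argument,
cf.~\cite[VIII.2.4]{B82}, and the method of attaching cells is Wall's~\cite{W65}.
Turaev~\cite{T} and Bleile, Bokor and Hillman~\cite{BBH} construct closed Poincar\'e complexes by
adding top cells to a skeleton of a classifying space and checking duality degree by degree.

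There is also an approach through genuine equivariant spectra and Poincar\'e embeddings, due to
Hilman, Kirstein and Kremer~\cite{HKK,KK,K1,K2}. It produces Poincar\'e complements for semifree
actions and, unlike ours, allows fixed sets of positive dimension. Condition (H) was verified
in~\cite{HKK} for extensions by cyclic groups of odd prime order. The underlying duality theorem
was extended to all finite groups in~\cite{K2}, which may give another route to
Theorem~\ref{the:H}.

\tableofcontents

\section{Finite models and the relative augmentation module}\label{sec:Brown}

This section uses only Assumption~\ref{ass}. By (NM) and (M), a non-trivial finite subgroup
fixes exactly one point of $T$. Hence a $\Gamma$-$CW$-complex $Y$ with $Y^{>1}=T$ is a model for
$\eub$ if and only if it is contractible.

\begin{lemma}\label{lem:collapse}
There is a finite model $Z$ for $\eub$ with $Z^{>1}=T$. In particular $\calm$ is finite.
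\end{lemma}

\begin{proof}
Let $Y$ be a finite model and $F\in T$. For a non-empty set $\calh$ of subgroups of $F$, the
subcomplex $\bigcup_{H\in\calh}Y^H$ is contractible. This follows by induction on $|\calh|$,
since $Y^H\cap Y^{H'}=Y^{\langle H,H'\rangle}$. In particular
$Y_F=\bigcup_{1\ne H\subseteq F}Y^H$ is contractible. By (M), $Y^{>1}$ is the disjoint union of
the $Y_F$ for $F\in T$. Collapse each $Y_F$ to a point.
\end{proof}

Put $\Delta=\ker(\IZ T\to\IZ)$, where the map is the augmentation.

\begin{remark}[Resolutions of $\Delta$]\label{rem:resolution}
Let $(Y,A)$ be a $\Gamma$-$CW$-pair with $Y$ connected, $A\neq\emptyset$, and $\Gamma$ acting
freely on $Y\setminus A$. Put $C_*=C_*(Y,A)$. The differential $C_1\to C_0$ is split
surjective. If $C_1'$ is its kernel, then $C_*$ is chain homotopy equivalent to
\[
\cdots\to C_3\to C_2\to C_1'\to0.
\]
These modules are projective, and they are finitely generated and stably free if $Y$ is finite.

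If the homology of $C_*$ is $\Delta$, concentrated in degree one, this complex is a shifted
projective resolution of $\Delta$. So between two such complexes $C_*$ there is, up to
homotopy, exactly one chain map inducing the identity on $\Delta$, and it is a chain homotopy
equivalence. Examples are the chain complexes of $(Z,T)$ and of $(E\Gamma,\partial E\Gamma)$.
\end{remark}

\begin{lemma}\label{lem:Delta}
The $\IZ\Gamma$-module $\Delta$ has a resolution of finite length by finitely generated stably
free modules, and its projective dimension is at most $d-1$.
\end{lemma}

\begin{proof}
The pair $(Z,T)$ provides the resolution. Suppose that the projective dimension $n$, which is
therefore finite, is at least $d$. The functor $\Ext^n_{\IZ\Gamma}(\Delta,-)$ is non-zero and
right exact, so it is non-zero on a free module. That module is induced from a $\IZ\pi$-module
$L$, and hence coinduced from $L$, since $\pi$ has finite index. Thus
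$\Ext^n_{\IZ\pi}(\Delta,L)\ne0$. But $\IZ T$ is free over $\IZ\pi$, so this group is
$H^{n+1}(\pi;L)$, which vanishes because $\dim B\pi=d$.
\end{proof}

\begin{proposition}[Attaching the top cells]\label{pro:cells}
Let $(K,A)$ be a finite $\Gamma$-$CW$-pair of dimension at most $d-1$, with $\Gamma$ acting
freely on $K\setminus A$ and $\pi_0(A)=T$. Suppose that $K$ and all components of $A$ are
$(d-2)$-connected. After wedging finitely many free orbits of $(d-1)$-spheres onto $K$, the
following holds.
\begin{enumerate}
\item The module $P=H_{d-1}(K,A)$ is finitely generated free, and the sequence
\[
0\to H_{d-1}(A)\to H_{d-1}(K)\to P\to0
\]
is exact;
\item For every $\IZ\Gamma$-linear section $s\colon P\to H_{d-1}(K)\subseteq C_{d-1}(K)$, one
can attach finitely many free $d$-cells to $K$ to get a complex $X_s$ with $C_d(X_s)=P$ and top
differential $s$. It is simply connected, and $H_i(X_s,A)=0$ for $i\ge2$.
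\end{enumerate}
\end{proposition}

\begin{proof}
(1) The homology sequence of $(K,A)$ gives the short exact sequence. It also shows that
$H_1(K,A)=\Delta$ and that $H_i(K,A)=0$ for $i\ne1,d-1$. In the notation of
Remark~\ref{rem:resolution} we get an exact sequence
\[
0\to P\to C_{d-1}\to\cdots\to C_2\to C_1'\to\Delta\to0,
\]
with $d-1$ finitely generated stably free modules between $P$ and $\Delta$. By
Lemma~\ref{lem:Delta}, $P$ is projective. We now have two finite projective resolutions of
$\Delta$. Schanuel's Lemma~\cite[VIII.4.4]{B82} says that the sum of the even terms of one and
the odd terms of the other is isomorphic to the sum of the remaining terms. So $P$ is finitely
generated and stably free. Each orbit of spheres adds a summand $\IZ\Gamma$ to $P$, and we can
make $P$ free and non-zero.

(2) By the Hurewicz Theorem, $\pi_{d-1}(K)=H_{d-1}(K)$. For each element $p$ of a basis of $P$,
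attach $\Gamma\times D^d$ along $s(p)$. The boundary map $H_d(X_s,K)\to H_{d-1}(K,A)$ is then
the identity of $P$, and the homology sequence of the triple gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Brown}]
Apply Proposition~\ref{pro:cells} to the $(d-1)$-skeleton $K$ of $Z$ and to $A=T$. The resulting
complex $X$ is simply connected, and $H_i(X)=H_i(X,T)=0$ for $i\ge2$. So it is contractible, and
$X^{>1}=T$.
\end{proof}

\section{Constructing slice complement models}\label{sec:models}

From now on we also assume (PD).

\begin{lemma}\label{lem:pair}
The module $H^j_\Gamma(E\Gamma,\partial E\Gamma;\IZ\Gamma)$ is zero for $j\ne1,d$ and is $\IZ^w$
for $j=d$. For right $\IZ\Gamma$-modules $N$ there is a natural isomorphism
\[
H_d^\Gamma(E\Gamma,\partial E\Gamma;N)\cong\hom_{\IZ\Gamma}(\IZ^w,N).
\]
\end{lemma}

\begin{proof}
For finite $F$ and $j>0$ we have $H^j(F;\IZ\Gamma)=0$. So the first claim follows from the
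cohomology sequence of the pair and (PD). By Theorem~\ref{the:Brown} and
Remark~\ref{rem:resolution}, we may replace $C_*(E\Gamma,\partial E\Gamma)$ by a finite free
$d$-dimensional complex $D_*$, with dual $D^*$. Then
$N\otimes_{\IZ\Gamma}D_*=\hom_{\IZ\Gamma}(D^*,N)$, whose top homology is
$\hom_{\IZ\Gamma}(H^d(D^*),N)$.
\end{proof}

Fix an oriented slice system and abbreviate
\[
A=\coprod_{F\in\calm}\Gamma\times_FS_F,\qquad
[A]=([S_F/F])_{F\in\calm}\in H_{d-1}^\Gamma(A;\IZ^w).
\]
As $\dim A=d-1$, the group $H^\Gamma_{d-1}(A;\IZ^w)$ is a subgroup of $C_{d-1}(A)_w$. There is an
exact sequence
\begin{equation}\label{eq:Hopf}
0\to H_{d-1}(A)_w\to H^\Gamma_{d-1}(A;\IZ^w)\to H^\Gamma_{d-1}(\partial E\Gamma;\IZ^w).
\end{equation}
Indeed, on the summand of $F$ the first map is $\IZ\to\IZ$,
$1\otimes[S_F]\mapsto|F|\cdot[S_F/F]$. Exactness in the middle holds because $EF$ can be built
from $S_F$ by attaching free cells of dimension at least $d$, and the boundaries of the
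$d$-cells generate $H_{d-1}(S_F)$.

Following~\cite{L}, we call a finite free $d$-dimensional $\Gamma$-$CW$-pair $(X,A)$ a
\emph{slice complement model} if $X\cup_AC(A)$ is a model for $\eub$. The singular set of this
union is $T$, so the condition says that the union is contractible. By van Kampen's Theorem and
excision, this means that $X$ is simply connected and $H_i(X,A)=0$ for $i\ge2$. In that case
\begin{equation}\label{eq:homology}
H_{d-1}(A)\xrightarrow{\cong}H_{d-1}(X),\qquad H_i(X)=0\quad\text{for }i\ne0,d-1.
\end{equation}
Moreover, by Remark~\ref{rem:resolution} the classifying map
$(X,A)\to(E\Gamma,\partial E\Gamma)$ is a chain homotopy equivalence on relative chains. So
Lemma~\ref{lem:pair} applies to $(X,A)$, and $\mu$ corresponds to a generator $z_X$ of
$H_d^\Gamma(X,A;\IZ^w)$.

\begin{proposition}[Prescribing the boundary]\label{pro:boundary}
If (S) holds, there are a slice complement model $(X,A)$ and a class
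$z\in H_d^\Gamma(X,A;\IZ^w)$ with $\partial z=[A]$.
\end{proposition}

\begin{proof}
Having a model for the classifying space with finite skeleta is a property that passes from a
subgroup of finite index to the whole group~\cite[Corollary~7.2.4]{G}. Choose such a model for
$E\Gamma$, and let $K$ be the $(d-1)$-skeleton of the mapping cylinder of a cellular
$\Gamma$-map $A\to E\Gamma$. Proposition~\ref{pro:cells} applies to $(K,A)$ and yields a slice
complement model $(X_s,A)$ for each section $s$. The relative chain complex $C_*(X_s,A)$ does
not depend on $s$.

Choose any $s$ and put $z=z_{X_s}$. This element generates the kernel of
$P_w\to C_{d-1}(K,A)_w$, and its boundary is $s_w(z)$. By naturality and (S), both $s_w(z)$ and
$[A]$ map to $\partial\mu$. So~\eqref{eq:Hopf} gives $a\in H_{d-1}(A)$ with
\[
[A]-s_w(z)=1\otimes a.
\]
Write $z=\sum_i\lambda_i\otimes p_i$ in a basis $p_i$ of $P$. The kernel of a map of free
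abelian groups is a direct summand, so there are integers $\nu_i$ with
$\sum_i\lambda_i\nu_i=1$. Define $\varphi\colon P\to H_{d-1}(A)$ by $\varphi(p_i)=\nu_ia$. Then
$s+\varphi$ is another section, and in $X=X_{s+\varphi}$ the relative cycle $z$ has boundary
$s_w(z)+1\otimes a=[A]$.
\end{proof}

\section{Poincar\'e duality}\label{sec:duality}

In this section $H^j(-)$ stands for $H^j_\Gamma(-;\IZ\Gamma)$. Let $(X,A)$ be a slice complement
model. Then $X$ is the universal covering of $X/\Gamma$. The quotient pair is a
\emph{Poincar\'e pair} with orientation homomorphism $w$ and fundamental class $z$ if the cap
products
\[
H^j(X,A)\xrightarrow{\cap z}H_{d-j}(X),\quad
H^j(X)\xrightarrow{\cap z}H_{d-j}(X,A),\quad
H^{j}(A)\xrightarrow{\cap\partial z}H_{d-1-j}(A)
\]
are bijective for all $j$, see~\cite{W67}. Since the chain complexes are finite and free, this
is equivalent to the underlying $\IZ\Gamma$-chain maps being chain homotopy equivalences.

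\begin{proposition}[Duality from the boundary]\label{pro:duality}
Let $(X,A)$ be a slice complement model, and let $z\in H_d^\Gamma(X,A;\IZ^w)$ satisfy
$\partial z=[A]$. Then $(X/\Gamma,A/\Gamma)$ is a Poincar\'e pair with fundamental class $z$.
\end{proposition}

\begin{proof}
Under $H^*_F(S_F;\IZ F)\cong H^*(S_F;\IZ)$, the cap product with $[S_F/F]$ becomes the ordinary
cap product with its transfer $[S_F]$. This is bijective, because $S_F$ is a homotopy sphere.
Inducing up to $\Gamma$ shows that the third map $-\cap[A]$ is bijective.

By the Five Lemma it now suffices to treat the first map. Consider the square
\[
\begin{CD}
H^{j-1}(A) @>{\delta}>> H^j(X,A)\\
@V{\cap[A]}V{\cong}V @VV{\cap z}V\\
H_{d-j}(A) @>>> H_{d-j}(X),
\end{CD}
\]
which commutes up to sign.
\begin{itemize}
\item For $j\ne1,d$, both groups on the right vanish by Lemma~\ref{lem:pair}
and~\eqref{eq:homology}.
\item For $j=1$, the lower arrow is bijective by~\eqref{eq:homology}. As $X$ is simply
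connected, $H^i(X)=H^i(\Gamma;\IZ\Gamma)=0$ for $i=0,1$. So $\delta$ is bijective, and hence so
is $-\cap z$.
\item For $j=d$, the lower arrow is onto, since $A$ is non-empty and $X$ is connected. So
$-\cap z$ is onto. Its source and target are infinite cyclic, hence it is bijective.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Apply Proposition~\ref{pro:duality} to the model of Proposition~\ref{pro:boundary}.
\end{proof}

\section{Uniqueness}\label{sec:unique}

The next result is proved in~\cite[Section~8]{L} by a transversality argument in a special
model for $B\pi$. Here we compute the obstruction directly.

\begin{theorem}[Uniqueness of Poincar\'e models]\label{the:unique}
Let $(X,A)$ and $(X',A')$ be slice complement models for slice systems $\cals$ and $\cals'$,
whose quotients are Poincar\'e pairs. Then $\cals$ and $\cals'$ have orientations satisfying
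(S), and there is a $\Gamma$-homotopy equivalence $(X,A)\to(X',A')$ that sends $z_X$ to $z_{X'}$
and restricts to orientation preserving $F$-homotopy equivalences $S_F\to S_F'$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pair}, both pairs have orientation homomorphism $w$, and $z=z_X$ and
$z'=z_{X'}$ are fundamental classes. By duality on the boundary, we can orient the slice systems
so that $\partial z=[A]$ and $\partial z'=[A']$. Then (S) holds by naturality.

Since $S_F'$ is $(d-2)$-connected, there is a cellular $F$-map $g_F\colon S_F\to S'_F$. By (S)
and~\eqref{eq:Hopf}, we have $[S_F'/F]-(g_F)_*[S_F/F]=1\otimes a$ for some
$a\in H_{d-1}(S_F')=\pi_{d-1}(S_F')$. As in the proof of Proposition~\ref{pro:boundary}, there
is a $\IZ F$-map $\varphi\colon C_{d-1}(S_F)\to\pi_{d-1}(S_F')$ with
$\varphi_w([S_F/F])=1\otimes a$. After changing $g_F$ on the top cells by $\varphi$, it sends
$[S_F/F]$ to $[S_F'/F]$. It then has degree one and is an $F$-homotopy equivalence. Together
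these maps give $g\colon A\to A'$.

As $X'$ is $(d-2)$-connected, $g$ extends to a cellular $\Gamma$-map
$f\colon X_{d-1}\to X'_{d-1}$ of $(d-1)$-skeleta. Since $H_{d-1}(X',A')=0$, the induced map on
relative chains extends by some $f_d\colon C_d(X)\to C_d(X')$. The resulting chain map is the
identity on $\Delta$, so it sends $z$ to $z'$ by Remark~\ref{rem:resolution}. The cochain
\[
\theta=f_{d-1}\circ\partial-\partial\circ f_d\colon C_d(X)\to C_{d-1}(X')
\]
takes values in the cycles lying in $A'$, that is, in $H_{d-1}(A')$. Under the isomorphisms
$H_{d-1}(A')\cong H_{d-1}(X')\cong\pi_{d-1}(X')$, it is the obstruction cocycle of $f$.

The image of $\theta_w(z)\in H_{d-1}(A')_w$ in $H^\Gamma_{d-1}(A';\IZ^w)$ is $g_*[A]-[A']=0$.
So $\theta_w(z)=0$ by~\eqref{eq:Hopf}. Up to sign, $\theta_w(z)$ is the cap product
$[\theta]\cap z$. Poincar\'e duality gives $[\theta]=0$, so $g$ extends to a $\Gamma$-map
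$X\to X'$. This map induces the identity on $\Delta$ and hence sends $z$ to $z'$.
By~\eqref{eq:homology} it is a homology equivalence of simply connected free
$\Gamma$-$CW$-complexes, and therefore a $\Gamma$-homotopy equivalence.
\end{proof}

\section{Condition (H)}\label{sec:H}

\begin{theorem}[Condition (H) is automatic]\label{the:H}
Let Assumption~\ref{ass} and (PD) hold. Then for each $F\in\calm$ the group $H_{d-1}(F;\IZ^w)$
is cyclic of order $|F|$ with generator $\kappa_F$.
\end{theorem}

\begin{proof}
For a right $\IZ F$-module $M$, put $M^!=\hom_{\IZ F}(\IZ\Gamma,M)$ and
$h_i(M)=H_i(\Gamma;M^!)$. We claim that $h_i(M)=0$ for $i<d$.

Let $R^*$ be the $\IZ\Gamma$-dual of a resolution of $\IZ$ by finitely generated free modules.
If $M=B\otimes_\IZ\IZ F$ for an abelian group $B$, then $M^!\cong\hom_\IZ(\IZ\Gamma,B)$, and
$h_*(M)$ is the homology of $\hom_\IZ(R^*,B)$. By (PD) and the Universal Coefficient Theorem,
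it is concentrated in degree $d$. Every module is a quotient of one of this form, so the claim
follows by induction on $i$. In particular, $h_d$ preserves surjections.

By (M) and (NM), each $F'\in\calm$ acts freely on $\Gamma/F$, except that $F$ fixes the trivial
coset. So for $F'\ne F$ the $\IZ F'$-module $M^!$ is coinduced from the trivial group, and for
$F'=F$ it is the sum of $M$ and such a module. Hence evaluation at $1$ identifies
$H^\Gamma_{d-1}(\partial E\Gamma;M^!)$ with $H_{d-1}(F;M)$. Using Lemma~\ref{lem:pair}, the
homology sequence of $(E\Gamma,\partial E\Gamma)$ with coefficients in $M^!$ becomes a natural
exact sequence
\[
h_d(M)\to\hom_{\IZ F}(\IZ^w,M)\to H_{d-1}(F;M)\to0.
\]

Take $M=\IZ^w$. The middle group is $\IZ$, generated by the image of $\mu$ under the adjunction
unit $\IZ^w\to(\IZ^w)^!$. The unit followed by evaluation at $1$ is the identity, so this
generator maps to $\kappa_F$. Thus $\kappa_F$ generates $H_{d-1}(F;\IZ^w)$.

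Finally, $h_d(\IZ F)\to h_d(\IZ^w)$ is onto. So the image of $h_d(\IZ^w)$ in $\IZ$ lies in the
image of $\hom_{\IZ F}(\IZ^w,\IZ F)$, which is $|F|\cdot\IZ$. Hence $|F|$ divides the order of
$\kappa_F$. Since $|F|$ annihilates $H_{d-1}(F;\IZ^w)$, the order is exactly $|F|$.
\end{proof}

\begin{corollary}
Let Assumption~\ref{ass} and (PD) hold, and let all finite subgroups of $\Gamma$ be cyclic. Then
there is an oriented slice system of linear spheres satisfying (S), so
Theorem~\ref{the:main} applies.
\end{corollary}

\begin{proof}
Compare Theorem~\ref{the:H} with the homology of a cyclic group $F$. For even $d$ it forces
$w|_F$ to be trivial, and each generator of $H_{d-1}(F)$ is the fundamental class of a lens
space $L(|F|;q,1,\dots,1)$. For odd $d$ it forces $w|_F$ to be non-trivial and $|F|=2$, and we
take the antipodal action.
\end{proof}

\end{document}
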